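\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{microtype}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}{Conjecture}

\title{Matchings and Toughness in Percolated\\
Vertex-Transitive Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delete each edge of a connected simple vertex-transitive graph of order $n$
and degree $d$ independently with probability $q$.  Cao, Lu, and Zhao showed
that if $q^d\le n^{-(5A+250)}$, then with probability at least $1-n^{-A}$
what remains has a perfect matching for even $n$ and is factor-critical for
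odd $n$.  We give a short proof by a single union bound, in which each
obstruction is read off from a few labels on a spanning tree.  The proof
needs no induction and treats both parities at once.  It also gives more:
the remaining graph is $1$-tough, and the exponent $2A+52$ suffices, where
the coefficient of $A$ is optimal.  The same counting lemma proves their
theorem on packing $2$-factors, for every $d$-regular $d$-edge-connected
host.
\end{abstract}

\section{Introduction}

A graph is \emph{vertex-transitive} when its automorphism group has a single
orbit on the vertices, as is the case for every Cayley graph.  Much of the
work on spanning subgraphs of such graphs goes back to the following problem.

\begin{conjecture}[Lov\'asz~\cite{Lovasz}]
If a finite graph is connected and vertex-transitive, then some path passes
through all of its vertices.
\end{conjecture}

This paper concerns the percolated setting.  Given a graph $G$ and
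$p\in[0,1]$, form $G_p$ by keeping all vertices and deleting each edge
independently with probability $q:=1-p$.  A vertex of degree $d$ loses all
its edges with probability $q^d$, so one may hope for spanning structures as
soon as $q^d$ is polynomially small in the order of $G$.

\begin{conjecture}[Bedert, Dragani\'c, M\"uyesser, and
Pavez-Sign\'e~\cite{Bedert}]\label{conj:random}
For some absolute constant $C$, if $G$ is a connected Cayley graph with $n$
vertices and degree $d$, and $pd\ge C\log n$, then with high probability
$G_p$ is Hamiltonian.
\end{conjecture}

Brada\v{c} and Janzer~\cite{BradacJanzer} obtained this conclusion when
$pd\ge((n/d)\log n)^C$.  For perfect matchings, Goel, Kapralov, and
Khanna~\cite{GKK} treated regular bipartite hosts by comparing violations of
Hall's condition with cuts.  Their examples show that regularity and
$pd\ge C\log n$ do not suffice; see also Glebov, Luria, and
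Simkin~\cite{GLS}.  For vertex-transitive hosts, Cao, Lu, and
Zhao~\cite{CLZ} reached the conjectured scale.  Following them, call a graph
$H$ \emph{parity-perfect} if either its order is even and it has a perfect
matching, or its order is odd and $H-v$ has a perfect matching for every
vertex $v$.

\begin{theorem}[Cao, Lu, and Zhao~{\cite[Theorem~1.1]{CLZ}}]\label{thm:CLZ}
Suppose that $G$ is connected, simple and vertex-transitive, with $n\ge2$
vertices and degree $d$.  If $A>0$, $N\ge n$ and $q^d\le N^{-(5A+250)}$,
then $G_p$ is parity-perfect with probability at least $1-N^{-A}$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem.  It is easier to
forget about parity and prove a stronger statement.  A graph $H$ is
\emph{$1$-tough} if $H-U$ has at most $\max\{1,|U|\}$ components for every
$U\subseteq V(H)$.  Hamiltonian graphs are $1$-tough~\cite{Chvatal}, and
$1$-tough graphs are parity-perfect (Lemma~\ref{lem:tough}).

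\begin{theorem}\label{thm:main}
Suppose that $G$ is connected, simple and vertex-transitive, with $n\ge2$
vertices and degree $d$.  If $A>0$, $N\ge n$ and
\[
        q^d\le N^{-(2A+52)},
\]
then, with probability at least $1-N^{-A}$, the graph $G_p$ is $1$-tough
and hence parity-perfect.
\end{theorem}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:CLZ}.  The odd-cycle
example of~\cite{CLZ} shows that the exponent cannot be smaller than $2A+2$.
For comparison, Christoph, Hunter, and Sudakov~\cite{CHS} proved that
sampling the \emph{vertices} of $G$ with probability $p$ leaves a
$(1-\epsilon)$-tough graph with high probability when
$p^2d/\log n\to\infty$.

Our counting lemma also gives the second theorem of~\cite{CLZ}, without any
symmetry assumption.  Write $\nu_2(H)$ for the largest number of
edge-disjoint $2$-factors (spanning $2$-regular subgraphs) of $H$.

\begin{theorem}\label{thm:packing}
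Suppose that $G$ is simple, $d$-regular and $d$-edge-connected, with $n\ge3$
vertices.  If $A>0$, $0<\epsilon<1$ and $\epsilon^2pd\ge64(A+6)\log(2n)$,
then $\nu_2(G_p)\ge\lfloor(1-\epsilon)pd/2\rfloor$ with probability at least
$1-n^{-A}$.
\end{theorem}

The proof of Theorem~\ref{thm:CLZ} in~\cite{CLZ} analyses minimal deletion
sets and their maximal Tutte barriers.  When the host has no small cuts, it
counts the large components of a barrier by Karger's cut bound, contracts
them, and then counts near-bipartitions.  Otherwise it proves a separate
theorem for dense blocks and inducts on a quotient graph.  Two observations
replace these steps.  First, a whole obstruction can be written as one vertex
labelling that obeys a fixed rule along all but a few edges, and such
labellings are easy to count (Lemma~\ref{lem:labels}).  Second, all small
cuts, other than those around a single vertex, disappear when one explicit
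matching is counted twice (Lemma~\ref{lem:weights}).  Hosts with small cuts
therefore need no probabilistic argument of their own.

Several ingredients are borrowed.  Encoding a cut on a tree from a packing is
due to Karger~\cite{Karger}, and \cite[Lemma~2.12]{CLZ} does the same for
two-colourings.  The uncrossing in Lemma~\ref{lem:weights} is the atom method
of Mader~\cite{Mader} and Watkins~\cite{Watkins}; the block structure that it
produces appears in \cite[Lemma~2.7]{CLZ} and is close to work of van den
Heuvel and Jackson~\cite{HJ}.  Identity~\eqref{eq:degree} is a weighted form
of the classical degree count used in \cite[Lemma~4.4]{CLZ}, and the random
orientation in Section~\ref{sec:packing} is taken from~\cite{CLZ}.  We prove
all of these in the form needed, and assume only the textbook results stated
in Section~\ref{sec:prelim}.

Section~\ref{sec:prelim} contains the tools.  Theorem~\ref{thm:packing} is
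proved in Section~\ref{sec:packing} and Theorem~\ref{thm:main} in
Section~\ref{sec:main}; the two sections are independent.  We close with
some remarks on the exponent and on the role of symmetry.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a finite simple graph with $n$ vertices.  For
$X\subseteq V$, let $\partial X$ be the set of edges with exactly one end in
$X$, let $E(X)$ be the set with both ends in $X$, and put $e(X):=|E(X)|$.
The number of edges joining disjoint sets $X$ and $Y$ is $e(X,Y)$.  A set $X$
is \emph{nontrivial} if $2\le|X|\le n-2$.  Given edge weights $w$, we write
$w(F)$ for the total weight of $F\subseteq E$, and call $w(\partial\{v\})$
the \emph{weighted degree} of $v$.

\subsection{A criterion for parity-perfectness}

\begin{theorem}[Tutte~\cite{TutteMatching}]\label{thm:tutte}
If a graph $H$ has no perfect matching, then for some $W\subseteq V(H)$ the
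graph $H-W$ has more than $|W|$ components of odd order.
\end{theorem}

The following consequence is well known.

\begin{lemma}\label{lem:tough}
Every $1$-tough graph is parity-perfect.
\end{lemma}

\begin{proof}
If $H$ is not parity-perfect, there is a set $S$ of at most one vertex such
that $H-S$ has even order and no perfect matching.  Take $W$ from
Theorem~\ref{thm:tutte} for $H-S$.  The number of odd components of $H-S-W$
has the parity of $|W|$, so it is at least $|W|+2>\max\{1,|S\cup W|\}$.
\end{proof}

\subsection{Small cuts in vertex-transitive graphs}

\begin{theorem}[Mader~\cite{Mader}]\label{thm:mader}
A connected simple vertex-transitive graph of degree $d$ is
$d$-edge-connected.
\end{theorem}

Nontrivial cuts may have exactly $d$ edges, as in two copies of $K_d$ joined
by a perfect matching.  A slight reweighting makes them almost twice as
heavy.

\begin{lemma}\label{lem:weights}
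Let $G$ be connected and vertex-transitive, of degree $d\ge3$.  There are
weights $w:E\to\{1,2\}$ such that all vertices have the same weighted degree
$D\in\{d,d+1\}$ and $w(\partial X)\ge2d-2$ for every nontrivial set $X$.
\end{lemma}

\begin{proof}
Let $M$ be the set of edges that lie in no triangle.  If $M$ is a perfect
matching, give its edges weight $2$ and all other edges weight $1$.
Otherwise give every edge weight $1$.  The weighted degrees are as required,
and every automorphism preserves $w$.

Suppose that the cut bound fails.  Choose a nontrivial $X$ with
$\lambda:=w(\partial X)$ minimum and, subject to this, with $|X|$ minimum.
Then $\lambda\le2d-3$ and $|X|\le n/2$.  As $G$ is simple,
$\lambda\ge|X|(d+1-|X|)$, which is at least $2d-2$ if $2\le|X|\le d-1$.
Hence $|X|\ge d\ge3$.

Let $Y$ be an image of $X$ under an automorphism, and suppose that $Y$ meets
$X$ but $Y\ne X$.  Then $X\cap Y$ and $X\setminus Y$ are nonempty, and one of
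them has at least two vertices.  Accordingly, choose
\[
        (P,Q)=\bigl(X\cap Y,\ V\setminus(X\cup Y)\bigr)
        \qquad\text{or}\qquad
        (P,Q)=(X\setminus Y,\ Y\setminus X)
\]
with $|P|\ge2$.  Since $|X|=|Y|\le n/2$, we have $|Q|\ge|P|$, so the disjoint
sets $P$ and $Q$ are both nontrivial.  An edge leaving $P$ or $Q$ lies in
$\partial X$ or $\partial Y$, and an edge from $P$ to $Q$ lies in both.  Thus
$w(\partial P)+w(\partial Q)\le2\lambda$.  This forces
$w(\partial P)=\lambda$, which is impossible because $|P|<|X|$.

So the images of $X$ partition $V$ into \emph{blocks}, which the
automorphisms permute.  By transitivity, every vertex sends the same total
weight $j$ out of its block, and $j\ge1$ as $G$ is connected.  From
$jd\le j|X|=\lambda\le2d-3$ we get $j=1$ and $|X|\le2d-3$.  The edges between
blocks therefore form a perfect matching and have weight $1$.  None of them
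lies in a triangle, since a triangle meeting more than one block would
contain two of them.  Every other edge does lie in a triangle, since each of
its ends has $d-1$ neighbours in the same block of fewer than $2(d-1)$
vertices.  So this perfect matching is $M$, and its edges have weight $2$, a
contradiction.
\end{proof}

\subsection{Counting labellings}

\begin{theorem}[Nash-Williams~\cite{NashWilliams} and
Tutte~\cite{TutteTrees}]\label{thm:trees}
Every $2d$-edge-connected multigraph has $d$ edge-disjoint spanning trees.
\end{theorem}

Let $\Sigma$ be a finite set and $\sigma:\Sigma\to\Sigma$ an involution,
possibly with fixed points.  An edge $uv$ is \emph{defective} for a labelling
$f:V\to\Sigma$ if $f(v)\ne\sigma(f(u))$.  This condition is symmetric in $u$
and $v$.

\begin{lemma}\label{lem:labels}
If $G$ is $d$-edge-connected, $d\ge1$ and $b\ge0$, then at most
$d\,(n|\Sigma|)^{2b/d+1}$ labellings have at most $b$ defective edges.
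\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:trees} to $G$ with every edge doubled.  This gives
spanning trees $T_1,\dots,T_d$ of $G$ such that each edge is in at most two
of them.  Fix a root in each tree.  If $f$ has at most $b$ defective edges,
then some $T_i$ contains at most $s:=\lfloor2b/d\rfloor$ of them.  Record
$i$, and list the pairs $(v,f(v))$ for the root and for each vertex $v$ whose
edge to its parent in $T_i$ is defective.  Repeat a pair if necessary, so
that the list has length $s+1$.  The label of an unlisted vertex is the image
under $\sigma$ of the label of its parent, so the record determines $f$.
There are at most $d\,(n|\Sigma|)^{s+1}$ records.
\end{proof}

\subsection{Regular factors and concentration}

The next three results are used only for Theorem~\ref{thm:packing}.  The
first is the bipartite factor theorem, applied to the graph that has a tail
copy and a head copy of each vertex and one edge for each arc.

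\begin{lemma}[Ore~\cite{Ore}]\label{lem:ore}
Let $r\ge0$ be an integer.  Suppose that, for all vertex sets $X,Y$ of a
digraph with $|X|>|Y|$, at least $r(|X|-|Y|)$ arcs have their tail in $X$ and
their head outside $Y$.  Then some spanning subdigraph has all indegrees and
outdegrees equal to $r$.
\end{lemma}

\begin{lemma}[Petersen~\cite{Petersen}]\label{lem:petersen}
The edges of a $2r$-regular graph can be partitioned into $r$ $2$-factors.
\end{lemma}

\begin{lemma}[Chernoff bound; see~\cite{JLR}]\label{lem:chernoff}
If $Z$ is a sum of independent Bernoulli variables, $\mu=\mathbb EZ$ and
$0<\epsilon<1$, then $\mathbb P(Z<(1-\epsilon)\mu)\le e^{-\epsilon^2\mu/2}$.
\end{lemma}

\section{Packing 2-factors}\label{sec:packing}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Put $r:=\lfloor(1-\epsilon)pd/2\rfloor$, and orient the edges of $G_p$
independently and uniformly.  By Lemmas~\ref{lem:ore} and~\ref{lem:petersen},
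it suffices to verify Ore's condition for this digraph.

Fix $X,Y\subseteq V$ with $|X|>|Y|$.  Among the ordered pairs $(u,v)$ with
$uv\in E$, let $a$ count those with $u\in X$, $v\notin Y$, and let $a'$ count
those with $u\notin X$, $v\in Y$.  Regularity gives $a-a'=d(|X|-|Y|)$, so
$a\ge d$ and $a\ge a'$.  Each edge of $G$ independently contributes $0$ or
$1$ to the number of arcs from $X$ to $V\setminus Y$.  This number has mean
$pa/2$, while $r(|X|-|Y|)\le(1-\epsilon)pa/2$.  By Lemma~\ref{lem:chernoff},
the pair $(X,Y)$ violates Ore's condition with probability at most
\[
        e^{-\epsilon^2pa/4}\le(2n)^{-16(A+6)a/d}.
\]

Encode $(X,Y)$ by the labelling $f(v)=(\mathbf 1_X(v),\mathbf 1_Y(v))$, and
let $\sigma$ swap the two coordinates.  A defective edge has an ordering
$(u,v)$ with $\mathbf 1_X(u)\ne\mathbf 1_Y(v)$, so there are at most
$a+a'\le2a$ defective edges.  By Lemma~\ref{lem:labels}, at most
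$d(4n)^{4a/d+1}\le(2n)^{11a/d}$ pairs $(X,Y)$ have a given value $a\ge d$.
Summing over $d\le a\le n^2$ bounds the failure probability by
$n^2(2n)^{-(16A+85)}\le n^{-A}$.
\end{proof}

\section{Toughness obstructions and random parity-perfectness}\label{sec:main}

In this section $G$ is connected and vertex-transitive, of degree $d$ and
order $n\ge2$.

\subsection{Toughness obstructions}

\begin{definition}
An \emph{obstruction} is a partition of $V$ into a possibly empty set $U$ and
nonempty \emph{parts} $C_1,\dots,C_k$, where $k>\max\{1,|U|\}$.  Its
\emph{cross set} is the set of edges of $G$ that join two different parts.
\end{definition}

\begin{lemma}\label{lem:obstruction}
Suppose that an obstruction has a cross set $F$ of size $t$, and let $L$ be
the union of its parts with at least two vertices.  Then $t\ge d/2$.  If
$d\ge7$, then also
\[
        e(U)+e(U,L)\le12t-3d.
\]
\end{lemma}

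\begin{proof}
Let $w$ be any edge weighting with constant weighted degree $D>0$.  We have
$\sum_iw(\partial C_i)=2w(F)+w(\partial U)$ and
$w(\partial U)=D|U|-2w(E(U))$.  Hence
\begin{equation}\label{eq:degree}
        2w(E(U))+\sum_{i=1}^k\bigl(w(\partial C_i)-D\bigr)
        =2w(F)-(k-|U|)D\le2w(F)-D.
\end{equation}
For $w\equiv1$ and $D=d$, the left side is nonnegative by
Theorem~\ref{thm:mader}.  Thus $t\ge d/2$.  This also gives the second claim
when $U=\emptyset$.

Now let $d\ge7$ and $U\ne\emptyset$, and take $w$ from
Lemma~\ref{lem:weights}.  A singleton part contributes zero to the sum in
\eqref{eq:degree}.  Any other part $C_i$ is nontrivial, because it misses
both $U$ and a second part.  It therefore satisfies
$w(\partial C_i)\ge2d-2\ge\frac32(d+1)\ge\frac32D$, and so
\[
        w(\partial C_i)-D\ge\tfrac13w(\partial C_i)\ge\tfrac13e(U,C_i).
\]
The left side of \eqref{eq:degree} is thus at least
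$\frac13\bigl(e(U)+e(U,L)\bigr)$, and the right side is at most $4t-d$.
\end{proof}

\begin{proposition}\label{prop:count}
For every integer $t\ge d/2$, there are at most $n^{52t/d-2}$ cross sets of
size $t$.
\end{proposition}

\begin{proof}
If $d\le6$, the trivial bound $|E|^t\le n^{2t}\le n^{12t/d}$ is enough, since
$40t/d\ge2$.

Let $d\ge7$.  Put $\Sigma=\{0,1,\dots,n-1\}$, and let $\sigma$ swap $0$ and
$1$ and fix all other labels.  Given an obstruction, label the vertices of
$U$ by $0$ and those in singleton parts by $1$.  There are at most
$n/2\le n-2$ further parts; give each its own label from $\{2,\dots,n-1\}$,
used on all its vertices.  This labelling determines the obstruction, and
hence its cross set.

An edge is non-defective exactly when it joins $U$ to a singleton part or
lies inside a part.  If the cross set has size $t$, then by
Lemma~\ref{lem:obstruction} the number of defective edges is
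\[
        t+e(U)+e(U,L)\le13t-3d.
\]
By Theorem~\ref{thm:mader} and Lemma~\ref{lem:labels}, the number of such
labellings is at most
\[
        d\,(n^2)^{2(13t-3d)/d+1}=d\,n^{52t/d-10}\le n^{52t/d-2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
If $G_p$ is not $1$-tough, then some set $U$ and the components of $G_p-U$
form an obstruction, and every edge of its cross set has been deleted.  A
given cross set of size $t$ is deleted with probability $q^t$, and $t\ge d/2$
by Lemma~\ref{lem:obstruction}.  The hypothesis gives $n^{52}q^d\le N^{-2A}$.
By Proposition~\ref{prop:count},
\[
        \mathbb P(G_p\text{ is not $1$-tough})
        \le\sum_{d/2\le t\le|E|}n^{-2}\bigl(n^{52}q^d\bigr)^{t/d}
        \le|E|\,n^{-2}N^{-A}\le N^{-A}.
\]
Lemma~\ref{lem:tough} gives the assertion about parity-perfectness.
\end{proof}

\section{Concluding remarks}

\subsection{The optimal exponent}

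As in~\cite{CLZ}, let $C_*(A)$ be the infimum of the exponents that can
replace $5A+250$ in Theorem~\ref{thm:CLZ}.  Their lower bound comes from an
odd cycle, which stops being parity-perfect as soon as one edge is deleted.
With $N=n$ and $q=n^{-C/2}$, this happens with probability $1-(1-q)^n$, which
exceeds $n^{-A}$ for large $n$ if $0<C<2A+2$.  Together with
Theorem~\ref{thm:main}, this gives
\[
        2A+2\le C_*(A)\le2A+52.
\]
Their problem of determining $C_*(A)$ is thus settled up to an additive
constant.

\subsection{The role of symmetry}

Section~\ref{sec:main} uses vertex-transitivity only through
Theorem~\ref{thm:mader} and Lemma~\ref{lem:weights}.  Taking $w\equiv1$, we
see that Theorem~\ref{thm:main} also holds for every simple $d$-regular graph
with $d\ge2$ in which $|\partial X|\ge2d-2$ for all nontrivial $X$.

\subsection{Further questions}

Theorem~\ref{thm:main} shows that, in the range of
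Conjecture~\ref{conj:random}, a failure of Hamiltonicity cannot be explained
by a failure of $1$-toughness.  It does not produce a Hamilton cycle.  A more
modest question concerns the remaining constant.

\begin{problem}
Does Theorem~\ref{thm:main} hold with the exponent $2A+2$ when $A$ is
sufficiently large?
\end{problem}

\end{document}
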